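\documentclass[a4paper,12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\wl}{\mathrm{wl}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
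\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\title{The Bloch--Nordsieck law and the soft photon theorem\\ in non-perturbative quantum electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive Weinberg's soft photon theorem and the Bloch--Nordsieck suppression of radiationless scattering in the axiomatic framework of relativistic quantum field theory. We consider a sector of electric charge $q$ whose mass spectrum starts at $m>0$. Besides Maxwell's equations, locality and standard properties of the vacuum, we assume that a current in the rest frame requires kinetic energy. Let a local operator change the velocity by the rapidity $\zeta$, between states whose mass exceeds $m$ by at most $\lambda$. We prove that its amplitude is $O(\lambda^\gamma)$ for every $\gamma<\frac{q^2}{4\pi^2}(\zeta\coth\zeta-1)$. This is the exponent predicted by Yennie, Frautschi and Suura. The proof is valid for any value of the charge. It uses no perturbative expansion, no infrared regulator, no asymptotic fields and no assumption about the long-range tail of the electromagnetic field.
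\end{abstract}

\tableofcontents

\section{Introduction}

A charged particle cannot change its velocity without radiating. The quantitative form of this statement is due to Bloch and Nordsieck~\cite{BN}, Yennie, Frautschi and Suura~\cite{YFS}, and Weinberg~\cite{We}. Suppose that a particle of charge $q$ is deflected from the four-velocity $v'$ to the four-velocity $v$. The probability that it radiates less than the energy $\lambda$ is predicted to behave like $\lambda^{2\Gamma(v,v')}$ as $\lambda\searrow0$, where
\begin{equation}\label{eq:Gamma}
 \Gamma(v,v'):=\frac{q^2}{4\pi^2}\,(\zeta\coth\zeta-1),\qquad \cosh\zeta=v\cdot v'.
\end{equation}
Factors of this kind enter the radiative corrections to every scattering experiment with electrons. They are obtained by extracting the most singular terms in each order of perturbation theory, in the presence of an infrared (IR) regulator, and summing them. Related power laws at the mass shell have been discussed recently in the physics literature~\cite{Rey,SW}. The perturbation series of quantum electrodynamics (QED) is not expected to converge. One would therefore like to know whether the law follows from the principles of the theory, and whether effects missed by the summation can weaken the suppression.

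Rigorous work on the IR problem has gone in three directions. In perturbation theory, Duch~\cite{Du} gave a precise form to the proposal of Kulish and Faddeev~\cite{KF} and proved that the resulting scattering matrix exists up to second order. In his construction electrons carry coherent clouds of photons and have no sharp mass. In non-relativistic models with an ultraviolet cutoff such clouds have been constructed non-perturbatively~\cite{Fr,CFP}. Finally, the axiomatic approach covers the relativistic theory without any expansion. There one knows that charged sectors with an asymptotic electric flux break the Lorentz symmetry~\cite{FMS} and contain no eigenvectors of the mass operator~\cite{Bu86}. The last theorem, due to Buchholz, is the closest to ours. It is qualitative, and we know of no result in this framework that gives a rate. The review~\cite{DD} describes the gap between such structural results and the computational rules of~\cite{YFS} as a central difficulty of the subject.

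In this paper we derive the exponent~\eqref{eq:Gamma} in the axiomatic framework. For states near the mass threshold of a charged sector we prove the following.
\begin{itemize}
\item The soft modes of the interacting electromagnetic field satisfy the canonical commutation relations (Thm.~\ref{thm:soft}~(A)).
\item The emission of any number of soft photons by a local operator is governed by Weinberg's factor (Thm.~\ref{thm:soft}~(B), (C)).
\item The amplitude for changing the velocity with an energy loss below $\lambda$ is $O(\lambda^\gamma)$ for every $\gamma<\Gamma(v,v')$ (Thm.~\ref{thm:BN}).
\end{itemize}
The last statement is an upper bound, and we do not prove a matching lower bound. The results rest on the axioms of Sec.~\ref{sec:axioms}. Four of them are standard. The fifth expresses that the carriers of charge are massive. As with all structural results in four dimensions, no interacting model satisfying the axioms has been constructed.

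The main difficulty is that the amplitudes in question tend to zero. An error term that is merely small is useless. It has to be small compared with the unknown amplitude. We obtain such relative estimates by writing each error as a product of the given local operator with an operator of small norm and small energy-momentum transfer. An induction over scales then yields the power law.

Several ingredients have a history. The use of locality to compare two velocities goes back to Swieca~\cite{Sw} and Buchholz~\cite{Bu86}. Photon operators in charged sectors were studied in~\cite{Bu82,AD}. The counting argument in Sec.~\ref{sec:proofA} is a variant of one in~\cite{Bu90}. In our proof the soft factor appears as the value of a gauge function, in line with the known relation between soft theorems and Ward identities~\cite{FP,HMPS,CL}.

The paper is organized as follows. Sec.~\ref{sec:axioms} lists the axioms and Sec.~\ref{sec:results} states the results. In Sec.~\ref{sec:ccr} we study the electromagnetic field near the threshold. The soft photon theorem is proved in Sec.~\ref{sec:soft} and the power law in Sec.~\ref{sec:BN}. We end with a summary. Appendix~\ref{sec:dirac} illustrates the fifth axiom with the free Dirac current.

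\medskip\noindent{\it Notation:}
\begin{itemize}\setlength\itemsep{0em}
\item The metric has signature $(+,-,-,-)$. The Euclidean norm in the frame in use is $|\cdot|$. The mass hyperboloid is $H_m$, with the measure $\rd\mu_m(p)=(2\pi)^{-3}\theta(p^0)\delta(p^2-m^2)\,\rd^4p$. Elements of $H_1$ are called four-velocities.
\item $\tilde f(k)=\int\rd^4x\,\re^{\ri k\cdot x}f(x)$. A hat denotes the corresponding transform in time alone or in space alone. A dot denotes the time derivative.
\item For a two-form $f$ and a one-form $a$ we write $F(f)=\int F^{\mu\nu}f_{\mu\nu}$ and $j(a)=\int j^\mu a_\mu$. We set $f_\lambda(x):=\lambda^2f(\lambda x)$ and $a_\lambda(x):=\lambda a(\lambda x)$.
\item $E(\cdot)$ is the spectral measure of the energy-momentum $P$. An operator has \emph{transfer} in a compact set $D$ if it maps $E(\Delta)\cH$ into $E(\Delta+D)\cH$ for all compact $\Delta$. The transfer of $F(f)$ lies in $\supp\tilde f$.
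\item The \emph{worldline norm} is $\|a\|_\wl:=\sup_c\int\rd t\,|a(t,c(t))|$, where $c:\R\to\R^3$ runs over curves of speed at most one. It is invariant under translations and under $a\mapsto a_\lambda$.
\item $C$ denotes constants that may change from line to line.
\end{itemize}

\section{Charged sectors}\label{sec:axioms}

\subsection{Axioms}

Let $U(x)=\re^{\ri P\cdot x}$ be a continuous unitary representation of the translations on a Hilbert space $\cH$. We do not assume that Lorentz transformations act on $\cH$. The following conditions are imposed in every Lorentz frame.

\begin{enumerate}[label=\textbf{A.\arabic*},ref=A.\arabic*]
\item\label{ax:field} Maxwell's equations and locality. $F^{\mu\nu}$ is a hermitian, antisymmetric, local and translation-covariant operator-valued tempered distribution on the smooth vectors of $P^0$. It satisfies $\partial_{[\mu}F_{\nu\rho]}=0$, and we set $j^\nu:=\partial_\mu F^{\mu\nu}$. For some integer $n_0$ it obeys the energy bound
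\begin{equation}\label{eq:Hbound}
 \|F(f)(1+P^0)^{-n_0}\|\le C\sum_{|\alpha|\le n_0}\|\partial^\alpha f\|_{L^1}.
\end{equation}

\item\label{ax:threshold} Mass threshold. The spectrum of $P$ lies in $\{p^2\ge m^2,\ p^0>0\}$, where $m>0$.

\item\label{ax:vacuum} Vacuum. The field has a Poincar\'e-invariant vacuum state $\langle\cdot\rangle_0$. Its two-point function has the K\"all\'en--Lehmann form $\int\rd\rho(s)\,W_s$, where $W_s$ belongs to the field strength of the free vector field of mass $\sqrt s$. There is a photon, and $F$ is normalized so that $\rho=\delta_0+\rho_c$ with $\rho_c(\{0\})=0$. States of bounded energy agree with the vacuum on average over large volumes: for $K=[F(f),F(g)]$, $h\in\cS(\R^3)$ and bounded $\Delta$,
\begin{equation}\label{eq:average}
 \lim_{\lambda\searrow0}\Big\|E(\Delta)\Big(\lambda^3\!\int\rd^3x\,h(\lambda\vec x)\,U(\vec x)KU(\vec x)^*-\langle K\rangle_0\!\int h\Big)E(\Delta)\Big\|=0.
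\end{equation}

\item\label{ax:gauss} Gauss's law. Fix a smooth function $\vartheta$ equal to $0$ on $(-\infty,-\frac12]$ and to $1$ on $[\frac12,\infty)$, and fix $\sigma\in C_c^\infty(\R^3)$ equal to $1$ on the unit ball. Set
\begin{equation}
 Q_\Lambda:=\int\rd^4x\,\Lambda^{-1}\dot\vartheta(x^0/\Lambda)\,\sigma(\vec x/\Lambda)\,j^0(x).
\end{equation}
There is $q\in\R$ such that $Q_\Lambda\Phi\to q\Phi$ weakly as $\Lambda\to\infty$, for every $\Phi$ of bounded energy.

\item\label{ax:inertia} Inertia of charge. For every four-velocity $v$ and every $\epsilon>0$ there are $\mu\in(0,\frac12)$ and $C_\epsilon\ge1$ with the following property. If $a$ is a Schwartz one-form with $v\cdot a=0$ and $\supp\tilde a\subset\{|k|\le\mu\}$, then
\begin{equation}\label{eq:inertia}
 \big\|j(a)\,E(\{|p-mv|\le\mu\})\big\|\le\epsilon\,\|a\|_\wl+C_\epsilon\|j(a)\|_0,
\end{equation}
where $\|j(a)\|_0^2:=\langle j(a)^*j(a)\rangle_0$.
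\end{enumerate}

By~\eqref{eq:Hbound}, the fields extend by continuity to test functions with finitely many integrable derivatives. The photon does not contribute to the two-point function of the current, and the K\"all\'en--Lehmann representation gives
\begin{equation}\label{eq:KL}
 \|j(a_\lambda)\|_0^2\le C\int\rd\rho_c(s)\,\frac{s}{\lambda^2}\int\rd\mu_{\sqrt s/\lambda}(k)\,|k|^2\,|\tilde a(k)|^2.
\end{equation}

\begin{dfn}\label{def:local}
Let $A$ and its adjoint $A^*$ be defined on the vectors of bounded energy, and let $AE(\Delta)$ and $A^*E(\Delta)$ be bounded for bounded $\Delta$. We call $A$ local if there is $R$ such that $[F(f),A]=0$ whenever $\supp f\subset\{|\vec x|-|x^0|>R\}$. Products of $A$ with fields are understood as forms on the vectors of bounded energy.
\end{dfn}

Examples are bounded local observables and the current smeared with a test function of compact support.

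\subsection{Discussion}

\begin{enumerate}[leftmargin=*,label={(\arabic*)}]
\item Condition~\eqref{eq:average} says that a finite amount of energy cannot change the state in a finite fraction of an infinite volume; see~\cite{BW} for the approach to the vacuum at spacelike infinity. It involves only fixed test functions $f,g$. With the normalization in~\ref{ax:vacuum}, $q$ is the physical charge, and $q^2/4\pi$ is the fine structure constant in the case of the electron.

\item The operator $Q_\Lambda$ is the electric flux through a sphere of radius of order $\Lambda$. The time average over an interval of the same order is the usual one in the presence of massless particles~\cite{Re,MS}. Only the total flux is assumed to converge. Its angular distribution need not exist, so the axioms do not exclude infravacuum representations~\cite{KPR}.

\item Axiom~\ref{ax:inertia} is the dynamical input. A state with momentum close to $mv$ has almost no kinetic energy in the rest frame of $v$, so its massive charges move slowly in this frame. A charge moving with speed $\epsilon$ contributes at most a multiple of $\epsilon\|a\|_\wl$ to the spatial current. The second term in~\eqref{eq:inertia} allows for vacuum fluctuations. For the free Dirac current the estimate is verified in Appendix~\ref{sec:dirac}. The axiom does not say where the charge is located or that it is pointlike, and it makes no reference to photons.
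\end{enumerate}

\section{Statement of results}\label{sec:results}

\subsection{Bloch--Nordsieck law}

For a compact set $K\subset H_1$ define
\begin{equation}
 \Pi_\lambda(K):=E\big(\{Mv\,:\,m\le M\le m+\lambda,\ v\in K\}\big).
\end{equation}
This projection selects the states with velocity in $K$ that contain, in their rest frame, at most the energy $\lambda$ in addition to the rest mass.

\begin{thm}\label{thm:BN}
Assume~\ref{ax:field}--\ref{ax:inertia}. Let $A$ be a local operator, let $K,K'\subset H_1$ be compact, and let $\gamma<\min_{K\times K'}\Gamma$. Then there is a constant $C$ such that
\begin{equation}
 \|\Pi_\lambda(K)\,A\,\Pi_\lambda(K')\|\le C\lambda^\gamma,\qquad 0<\lambda\le1.
\end{equation}
\end{thm}

\noindent We add three comments.
\begin{enumerate}[leftmargin=*,label={(\arabic*)}]
\item For a unit vector $\Phi'\in\Pi_\lamb{}da(K')\cH$, the number $\|\Pi_\lambda(K)A\Phi'\|^2$ is the transition probability induced by $A$, summed over all final states with an energy loss below $\lambda$. This is the quantity for which~\cite{YFS,We} predict the behavior $\lambda^{2\Gamma}$. The bound is uniform in the soft photon content of $\Phi'$.
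\item The exponent depends only on the charge and the velocities. It is the same in all sectors, whatever their long-range tails. No correction of higher order in $q$, perturbative or not, can lower it.
\item The limit $\lambda\searrow0$ shows that no local operator connects states of sharp mass $m$ and different velocities when $q\ne0$. Thus the theorem is a quantitative form of the infraparticle property~\cite{Bu86} at the threshold.
\end{enumerate}

\subsection{Soft photon theorem}\label{sec:softstatement}

Fix four-velocities $v\ne v'$. From now on we work in the rest frame of $v$, where $v=(1,\vec0)$ and $v'=(\cosh\zeta,\vec v\,')$. Let $\bE$, $\bB$, $\bj$ be the electric field, the magnetic field and the spatial current in this frame.

\begin{dfn}\label{def:mode}
A mode is a function $\bw\in C_c^\infty(\R^3\setminus0;\C^3)$ with $\vec k\cdot\bw(\vec k)=0$. It has order $n$ if
\begin{equation}\label{eq:moments}
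 \int_0^\infty\rd\omega\,\omega^l\,\bw(\omega\vec e\,)=0\qquad\text{for all }\vec e\in S^2,\ 1\le l\le n.
\end{equation}
We write $\|\bw\|^2:=\int\rd\mu_0\,|\bw|^2$.
\end{dfn}

Condition~\eqref{eq:moments} makes a mode orthogonal to the regular terms of the soft expansion~\cite{Low} and thereby isolates the pole. To a mode we associate the functions
\begin{equation}\label{eq:us}
 \bu(x):=-\ri\int\rd\mu_0(k)\,\overline{\bw(\vec k)}\,\re^{\ri k\cdot x},\qquad
 \bs(x):=-\ri\int\rd\mu_0(k)\,\frac{\vec k}{|\vec k|}\times\overline{\bw(\vec k)}\,\re^{\ri k\cdot x}.
\end{equation}
They satisfy $\dot\bu=\curl\bs$ and $\dot\bs=-\curl\bu$. Choose a real $\theta\in\cS(\R)$ with $\int\theta=1$ and $\hat\theta$ of compact support, and set
\begin{equation}\label{eq:a}
 \fa_\lambda:=\lambda^2\int\rd^4x\,\theta(\lambda x^0)\big(\bE(x)\cdot\bu(\lambda x)+\bB(x)\cdot\bs(\lambda x)\big).
\end{equation}
For the free Maxwell field this is the annihilation operator of the rescaled mode, and $[\fa_\lambda,\fa_\lambda^*]=\|\bw\|^2$. In our case it is the interacting field smeared with a Schwartz function. Its transfer lies in
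\begin{equation}\label{eq:transfer}
 \lambda\,\big\{(\nu-|\vec k|,-\vec k)\,:\,\vec k\in\supp\bw,\ \nu\in\supp\hat\theta\big\}.
\end{equation}
We take $\supp\hat\theta$ so small that $v\cdot k<0$ and $v'\cdot k<0$ on this set. Weinberg's factor is
\begin{equation}\label{eq:beta}
 \beta(\bw):=q\int\rd\mu_0(k)\Big(\frac{v\cdot\bar w}{v\cdot k}-\frac{v'\cdot\bar w}{v'\cdot k}\Big)
 =q\int\rd\mu_0(k)\,\frac{\vec v\,'\cdot\overline{\bw}}{v'\cdot k},\qquad w:=(0,\bw).
\end{equation}

For $0<\eta\le1$ let $E_s$ be the spectral projection of the set of points at distance at most $s$ from the cap $\{p\in H_m:|p-mv|\le\eta\}$. Define $E'_s$ in the same way with $v'$. We suppress $\eta$ in the notation. Given a local operator $A$ and $\gamma\ge0$, put
\begin{equation}\label{eq:N}
 N(s):=\|E_sAE'_s\|,\qquad \cN(\lambda):=\lambda^\gamma\Big(1+\sup_{\lambda\le s\le1}s^{-\gamma}N(s)\Big).
\end{equation}
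By definition,
\begin{equation}\label{eq:growth}
 \lambda^\gamma\le\cN(\lambda),\qquad N(s)\le(s/\lambda)^\gamma\cN(\lambda)\quad\text{for }\lambda\le s\le1.
\end{equation}
Unless stated otherwise, limits and the symbols $O(1)$, $o(1)$ refer to $(\eta,\lambda)\to(0,0)$.

\begin{thm}\label{thm:soft}
Assume~\ref{ax:field}--\ref{ax:inertia} and let $t\ge1$.

\noindent(A) For every mode, $\|\fa_\lambda E_{t\lambda}\|$ and $\|\fa^*_\lambda E_{t\lambda}\|$ are $O(1)$, and
\begin{equation}
 \big\|\big([\fa_\lambda,\fa_\lambda^*]-\|\bw\|^2\big)E_{t\lambda}\big\|=o(1).
\end{equation}
(B) For every $\gamma\ge0$ there is $n$ such that, for every local $A$ and every mode of order~$n$,
\begin{equation}\label{eq:softthm}
 \big\|E_{t\lambda}\big([\fa_\lambda,A]-\beta(\bw)A\big)E'_{t\lambda}\big\|=o(1)\,\cN(\lambda).
\end{equation}
(C) Let $\bw_1,\ldots,\bw_l$ be modes of order $n$ whose operators satisfy $\fa_{i,\lambda}E'_\lambda=0$ for small $\eta,\lambda$. Then
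\begin{equation}\label{eq:multi}
 \big\|E_\lambda\big(\fa_{1,\lambda}\cdots\fa_{l,\lambda}A-\beta(\bw_1)\cdots\beta(\bw_l)A\big)E'_\lambda\big\|=o(1)\,\cN(\lambda).
\end{equation}
\end{thm}

The exponent $\gamma$ in this theorem is arbitrary. If $N$ behaves like a power and $\gamma$ is larger than its exponent, then $\cN$ is comparable to $N$. The errors in~\eqref{eq:softthm} and~\eqref{eq:multi} are then small relative to the amplitude itself.

\section{Electromagnetic field near the threshold}\label{sec:ccr}

In this section we prove Thm.~\ref{thm:soft}~(A).

\subsection{Soft families}

\begin{dfn}
A soft family is a family of operators $X=(X_\lambda)$, defined together with their adjoints on the vectors of bounded energy, with transfer in a ball $|k|\le\kappa\lambda$ for some $\kappa$. It is called bounded if $\|X_\lambda E_{t\lambda}\|=O(1)$ for all $t$, and null if $\|X_\lambda E_{t\lambda}\|=o(1)$ for all $t$. We write $X\simeq Y$ if $X-Y$ is null.
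\end{dfn}

Since $X_\lambda E_{t\lambda}=E_{(t+\kappa)\lambda}X_\lambda E_{t\lambda}$, we may replace $X_\lambda E_{t\lambda}$ by $E_{t\lambda}X_\lambda E_{t\lambda}$ in this definition. It follows that the bounded families form a $*$-algebra in which the null families form a $*$-ideal. The derivation $DX:=\lambda^{-1}\ri[P^0,X]$ maps null families to null families. Indeed, $DX_\lambda$ is an integral of time translates of $X_\lambda$ against a kernel whose $L^1$ norm does not depend on $\lambda$.

\begin{lem}\label{lem:lowering}
If a soft family has transfer in $\{v\cdot k\le-c\lambda\}$ with $c>|v|t$, then $X_\lambda E_{t\lambda}=0$ for small $\eta,\lambda$. The same holds with $v'$ and $E'_{t\lambda}$.
\end{lem}
\begin{proof}
Let $p$ lie within $t\lambda$ of the cap and let $k$ belong to the transfer. Then $(p+k)^2-m^2\le2m\lambda\,(|v|t-c+o(1))<0$. By~\ref{ax:threshold}, $p+k$ is not in the spectrum.
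\end{proof}

Let $\bg$ be a divergence-free vector field with $\tilde\bg\in C_c^\infty(\{\vec k\ne0\})$. We define the soft families
\begin{equation}
 \bB(\bg):=\lambda^2\!\int\bB(x)\cdot\bg(\lambda x),\quad
 \bE(\bg):=\lambda^2\!\int\bE(x)\cdot\bg(\lambda x),\quad
 \bj(\bg):=\lambda\!\int\bj(x)\cdot\bg(\lambda x).
\end{equation}
Maxwell's equations give
\begin{equation}\label{eq:maxwell}
 \bE(\curl\bg)=\bB(\dot\bg),\qquad \bB(\Box\bg)=\bj(\curl\bg),\qquad \bE(\Box\bg)=\bj(\dot\bg).
\end{equation}
The family $\bj(\bg)$ is null. This follows from~\ref{ax:inertia}, since the worldline norm is scale invariant and, by~\eqref{eq:KL}, $\|\bj(\bg)\|_0^2\le C\rho_c((0,C\lambda^2])\to0$. If $\tilde\bg$ vanishes on the light cone, then $\bg$ is the image under $\Box$ of a function of the same class. Hence, modulo null families, $\bB(\bg)$ and $\bE(\bg)$ depend only on the restriction of $\tilde\bg$ to the light cone.

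Let $\cW$ be the space of real divergence-free vector fields on $\R^3$ with Fourier transform in $C_c^\infty(\R^3\setminus0)$. Given finitely many elements of $\cW$, choose $\kappa$ such that $|\vec k|\le\kappa$ on the supports of their transforms. Choose $g\in\cS(\R)$ with $\hat g$ even, $0\le\hat g\le1$, $\hat g=1$ on $[-2\kappa,2\kappa]$ and $\supp\hat g\subset[-4\kappa,4\kappa]$. Put
\begin{equation}
 X(\bb):=\bB(g\otimes\bb),\qquad Y(\bb):=\bE(g\otimes\bb),\qquad\bb\in\cW.
\end{equation}
Modulo null families, every $\bB(\bg)$ and $\bE(\bg)$ is a complex linear combination of such families. The same linear relation holds exactly for the free Maxwell field. We also have
\begin{equation}\label{eq:eom}
 DX(\bb)=-Y(\curl\bb),\qquad DY(\bb)\simeq X(\curl\bb).
\end{equation}

\subsection{Equal-time commutators}

We do not yet know that $X(\bb)$ and $Y(\bb)$ are bounded. For this reason the next lemma keeps the commutators with null families.

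\begin{lem}\label{lem:ET}
Let $\bb,\bc\in\cW$, let $X=X(\bb)$, and let $G$ be $X(\bc)$ or $Y(\bc)$. Let $\Sigma\in\C$ be the value of $[X,G]$ for the free Maxwell field. For every $t$ there are null families $Z,Z'$ such that
\begin{equation}\label{eq:ET}
 \big\|E_{t\lambda}\big([X,G]+[X,Z]+[Z',G]-\Sigma\big)E_{t\lambda}\big\|=o(1).
\end{equation}
\end{lem}
\begin{proof}
Fix $\epsilon>0$ and take $\mu$, $C_\epsilon$ from~\ref{ax:inertia}. Choose $T$ so large that
\begin{equation}\label{eq:T}
 5\kappa/T\le\mu,\qquad C_\epsilon^2\,\rho_c\big((0,16\kappa^2/T^2]\big)\le\epsilon^2,
\end{equation}
and assume $\lambda\le1/(2T)$. Let $X^T$, $G^T$ be defined like $X$, $G$, with the time profile $\lambda g(\lambda x^0)$ replaced by $T^{-1}g(x^0/T)$. We first compute $[X^T,G^T]$ and then compare it with $[X,G]$.

\emph{Step 1.} Smear the components of the two fields with the function whose Fourier transform is $\hat g(Tk^0)\hat g(T|\vec k|)$, and call the spatial translates of the results $\mathcal B_i(\vec x)$ and $\mathcal G_i(\vec x)$. Then $X^T=\lambda\int\rd^3x\,b^i(\lambda\vec x)\,\mathcal B_i(\vec x)$, and similarly for $G^T$. Let $\Pi\ge E_{t\lambda}$ be the spectral projection of a fixed bounded set, and put
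\begin{equation}
 K_{ij}(\vec z):=\Pi\,[\mathcal B_i(\vec z),\mathcal G_j(0)]\,\Pi .
\end{equation}
By locality and~\eqref{eq:Hbound}, $K_{ij}$ and its derivatives decrease rapidly in norm. The magnetic field is divergence-free, so $\sum_i\partial_iK_{ij}=0$. Multiplying by $z^l$ and integrating gives $\int\rd^3z\,K_{lj}(\vec z)=0$. A first-order Taylor expansion of $b^i(\lambda\vec y+\lambda\vec z)$ in $\vec z$ therefore yields
\begin{equation}
 \Pi[X^T,G^T]\Pi=\int\rd^3z\,z^l\;\lambda^3\!\int\rd^3y\,(c^j\partial_lb^i)(\lambda\vec y)\,U(\vec y)K_{ij}(\vec z)U(\vec y)^*+O(\lambda).
\end{equation}
By~\eqref{eq:average} and dominated convergence, the right side converges in norm to $\Sigma_T\Pi$ for some number $\Sigma_T$. The same expansion in the vacuum shows that $\Sigma_T=\lim_{\lambda\searrow0}\langle[X^T,G^T]\rangle_0$. For a free vector field the equal-time commutators of $\bB$ with $\bB$ and $\bE$ do not depend on the mass. Hence
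\begin{equation}\label{eq:SigmaT}
 \Sigma_T=\Sigma\int\rd\rho(s)\,\hat g(T\sqrt s)^2,\qquad |\Sigma_T-\Sigma|\le|\Sigma|\,\epsilon^2 .
\end{equation}

\emph{Step 2.} For $l\ge0$ let $\hat g_l(\omega):=\hat g(2^{-l-1}\omega)-\hat g(2^{-l}\omega)$. This function is supported in $2^{l+1}\kappa\le|\omega|\le2^{l+3}\kappa$. We have the finite sums
\begin{equation}
 X^T=X+\sum_{l\ge0}X_l,\qquad G^T=G+\sum_{l\ge0}G_l,
\end{equation}
where the hermitian operators $X_l$, $G_l$ are obtained from $X$, $G$ by replacing $\hat g(\omega)$ with $\hat g(T\lambda\omega)\hat g_l(\omega)$.

Their test functions have Fourier transforms supported away from the light cone, so by~\eqref{eq:maxwell} they are spatial currents. For fixed $|\vec k|\le\kappa$, the function $\hat g_l(\omega)/(\omega^2-|\vec k|^2)$ is the transform of a kernel in time with $L^1$ norm at most $C4^{-l}$. After multiplication by $\omega$ the bound is $C2^{-l}$. Thus the test function of the current has worldline norm at most $C4^{-l}$ for a magnetic field and $C2^{-l}$ for an electric field. By~\eqref{eq:KL}, the squared vacuum norms are at most $C2^{-l}\rho_c(I_l)$ and $C2^{l}\rho_c(I_l)$, respectively. Here
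\begin{equation}
 I_l:=\big[\,3\cdot4^{l}\kappa^2\lambda^2,\ 4^{l+3}\kappa^2\lambda^2\,\big]\cap\big(0,16\kappa^2/T^2\big].
\end{equation}
For small $\eta,\lambda$, Axiom~\ref{ax:inertia} gives in both cases
\begin{equation}\label{eq:dyadic}
 \|X_lE_{t\lambda}\|\le C2^{-l/2}\delta_l,\qquad\|G_lE_{t\lambda}\|\le C2^{l/2}\delta_l,\qquad
 \delta_l:=\epsilon\,2^{-3l/2}+C_\epsilon\,\rho_c(I_l)^{1/2}.
\end{equation}
The sets $I_l$ have bounded overlap, so $\sum_l\delta_l^2\le C\epsilon^2$ by~\eqref{eq:T}.

\emph{Step 3.} Write $X_{-1}:=X$ and $G_{-1}:=G$. Two points $p,p'$ within $t\lambda$ of $H_m$ satisfy $|p^0-p'^0|\le|\vec p-\vec p\,'|+4t\lambda$. The product $X_lG_{l'}$ transfers a spatial momentum of at most $2\kappa\lambda$. If $|l-l'|\ge3$, it transfers an energy of modulus at least $2^{\max(l,l')}\kappa\lambda$. Hence there is $l_0$, depending only on $t$ and $\kappa$, such that
\begin{equation}
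 E_{t\lambda}[X_l,G_{l'}]E_{t\lambda}=0\qquad\text{if }|l-l'|>l_0.
\end{equation}
By~\eqref{eq:dyadic}, the remaining terms with $l,l'\ge0$ sum to at most $C\epsilon^2$ in norm. The other remaining terms give $[X,G]+[X,Z]+[Z',G]$, where $Z:=\sum_{0\le l<l_0}G_l$ and $Z':=\sum_{0\le l<l_0}X_l$. For small $\lambda$ these two families do not depend on $T$, and they are null. Together with~\eqref{eq:SigmaT}, this bounds the upper limit of the norm in~\eqref{eq:ET} by $C\epsilon^2$. Since $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:soft}~(A)}\label{sec:proofA}

We begin with boundedness. Let $\bb\in\cW$ and $\bc:=|\nabla|^{-1}\curl\bb$. The map $\bb\mapsto\bc$ is a bijection of $\cW$. Choose a real $\hat g_-\in C_c^\infty((-\infty,0))$ with $\hat g_-(-|\vec k|)=1$ for $\vec k\in\supp\hat\bb$, and put $\fb:=\bB(g_-\otimes\bb)$. Comparing test functions on the light cone, we find
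\begin{equation}\label{eq:XYb}
 X(\bb)\simeq\fb+\fb^*,\qquad Y(\bc)\simeq\ri(\fb-\fb^*).
\end{equation}
Insert this in Lemma~\ref{lem:ET} with $G=Y(\bc)$. We obtain $-2\ri[\fb,\fb^*]$ plus products of two factors, of which one is null and the other is $\fb$, $\fb^*$ or null. So for any $t'$, small $\eta,\lambda$ and all $\Phi\in E_{t'\lambda}\cH$,
\begin{equation}
 \|\fb^*\Phi\|^2-\|\fb\Phi\|^2\le C\|\Phi\|\,\big(\|\Phi\|+\|\fb\Phi\|+\|\fb^*\Phi\|\big).
\end{equation}
This implies
\begin{equation}\label{eq:bstar}
 \|\fb^*\Phi\|\le\|\fb\Phi\|+C'\|\Phi\|.
\end{equation}

The operator $\fb$ lowers the energy by at least a fixed multiple of $\lambda$. By Lemma~\ref{lem:lowering}, for given $t$ there is $n$ such that $\fb^nE_{t\lambda}=0$ for small $\eta,\lambda$. Let $\Phi\in E_{t\lambda}\cH$ and $x_l:=\|\fb^l\Phi\|$. All the vectors $\fb^l\Phi$ lie in $E_{t'\lambda}\cH$ for some fixed $t'$, so~\eqref{eq:bstar} gives
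\begin{equation}
 x_{l+1}^2=\langle\fb^l\Phi,\fb^*\fb^{l+1}\Phi\rangle\le x_l\,(x_{l+2}+C'x_{l+1}).
\end{equation}
Since $x_n=0$, downward induction yields $x_{l+1}\le(n-1-l)C'x_l$. In particular $\|\fb\Phi\|\le nC'\|\Phi\|$. Thus $\fb$ is bounded, and by~\eqref{eq:XYb} so are all $X(\bb)$ and $Y(\bc)$.

The terms with $Z$ and $Z'$ in~\eqref{eq:ET} are now null. Hence $[X(\bb),X(\bc)]$ and $[X(\bb),Y(\bc)]$ equal their free values modulo null families, for all $\bb,\bc\in\cW$. The free value of the first commutator is zero. Applying $D$ to the second and using~\eqref{eq:eom}, we get
\begin{equation}
 0\simeq D[X(\bb),Y(\bc)]\simeq-[Y(\curl\bb),Y(\bc)]+[X(\bb),X(\curl\bc)].
\end{equation}
So $[Y(\bb),Y(\bc)]\simeq0$, which is also the free value. By linearity, all $\bB(\bg)$ and $\bE(\bg)$ are bounded and have the free commutators modulo null families. This applies to $\fa=\bE(\theta\bu)+\bB(\theta\bs)$ and proves Part~(A).\qed

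\section{Proof of the soft photon theorem}\label{sec:soft}

Fix a local operator $A$, $\gamma\ge0$ and $t\ge1$. Choose an integer $r$ with $r>\gamma+3$ and $r\ge n_0+2$. For a form $X$ we abbreviate $\|X\|_{t\lambda}:=\|E_{t\lambda}XE'_{t\lambda}\|$. We use the spacelike cone
\begin{equation}
 \cX:=\{x\in\R^4\,:\,|x^0|\le|\vec x|/2\}.
\end{equation}

\subsection{Two estimates}

Let $a$ be a one-form of class $C^r$ that decreases rapidly together with its derivatives of order at most $r$. Denote by $[a]$ the smallest constant such that, for $|\alpha|\le r$,
\begin{equation}
 |\partial^\alpha a(x)|\le[a]\,(1+|x|)^{-1-|\alpha|}\ \text{ on }\cX,\qquad
 |\partial^\alpha a(x)|\le[a]\,(1+|x|)^{-2-|\alpha|}\ \text{ off }\cX.
\end{equation}

\begin{lem}\label{lem:current}
If $v\cdot a=0$, then $\|j(a_\lambda)A\|_{t\lambda}\le o(1)\,[a]\,\cN(\lambda)$. If $v'\cdot a=0$, then $\|Aj(a_\lambda)\|_{t\lambda}\le o(1)\,[a]\,\cN(\lambda)$. The factors $o(1)$ do not depend on $a$.
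\end{lem}
\begin{proof}
We prove the first bound. The second is analogous, with~\ref{ax:inertia} applied to $v'$. Assume $[a]=1$.

A curve of speed at most one with $|c(0)|=R_0$ can meet $\cX$ only at times $|x^0|\le R_0$, and there $|\vec x|\ge2R_0/3$. Hence $\|\partial^\alpha a\|_\wl\le C$ for $|\alpha|\le r$. Moreover, $\|\partial^\alpha a\|_{L^1}\le C$ for $|\alpha|=r$, and
\begin{equation}\label{eq:symbol}
 |\tilde a(k)|\le C\min\{|k|^{-3},|k|^{-r}\}.
\end{equation}
For $|k|\le1$ the last bound follows by splitting the integral smoothly at $|x|\sim1/|k|$ and integrating by parts four times in the outer region.

Fix $\epsilon>0$ and take $\mu$, $C_\epsilon$ from~\ref{ax:inertia}. Let $l_1$ be the largest integer with $2^{l_1+1}\lambda\le\mu$. Using a smooth dyadic partition of unity in momentum space, write
\begin{equation}
 a_\lambda=\sum_{l=0}^{l_1}a^{(l)}+a^{(\infty)}.
\end{equation}
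Here $\tilde a^{(0)}$ is supported in $|k|\le2\lambda$, the other $\tilde a^{(l)}$ in $2^{l-1}\lambda\le|k|\le2^{l+1}\lambda$, and $\tilde a^{(\infty)}$ in $|k|\ge\mu/4$. Each piece is orthogonal to $v$.

For $l\ge1$, the form $a^{(l)}$ equals $(2^l\lambda)^{-r}$ times a sum of convolutions of $r$-th derivatives of $a_\lambda$ with kernels of bounded $L^1$ norm. Hence $\|a^{(l)}\|_\wl\le C2^{-lr}$, and this also holds for $l=0$. By~\eqref{eq:KL}, \eqref{eq:symbol} and the bound $s\int\rd\mu_{\sqrt s}\,|k|^{-4}\le C$,
\begin{equation}
 \|j(a^{(l)})\|_0\le C2^{-l(r-3)}\rho_c\big((0,4^{l+1}\lambda^2]\big)^{1/2}.
\end{equation}
The same bounds hold for the complex conjugates of these forms.

The restriction on the transfer gives $E_{t\lambda}j(a^{(l)})=E_{t\lambda}j(a^{(l)})E_{(t+2^{l+1})\lambda}$. For small $\eta,\lambda$ we conclude from~\ref{ax:inertia} and~\eqref{eq:growth} that
\begin{align}
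 \sum_{l=0}^{l_1}\|j(a^{(l)})A\|_{t\lambda}
 &\le\sum_{l=0}^{l_1}\|j(a^{(l)})^*E_{t\lambda}\|\;N\big((t+2^{l+1})\lambda\big)\notag\\
 &\le C\,\cN(\lambda)\sum_{l=0}^{l_1}2^{l\gamma}\Big(\epsilon\,2^{-lr}+C_\epsilon2^{-l(r-3)}\rho_c\big((0,4^{l+1}\lambda^2]\big)^{1/2}\Big).
\end{align}
Since $r>\gamma+3$, the last sum is at most $C\epsilon+o(1)$ by dominated convergence.

Finally, $\tilde a^{(\infty)}$ vanishes near the origin, and $n_0+1<r$. So the $L^1$ norms of the derivatives of $a^{(\infty)}$ of order at most $n_0+1$ are bounded by $C_\mu\sum_{|\alpha|=r}\|\partial^\alpha a_\lambda\|_{L^1}\le C_\mu\lambda^{r-3}$. By~\eqref{eq:Hbound}, $\|j(a^{(\infty)})A\|_{t\lambda}\le C_\mu\lambda^{r-3}=o(1)\cN(\lambda)$. As $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{lem}\label{lem:locality}
Let $f$ be a two-form of class $C^{n_0}$ with integrable derivatives, supported in $\cX$. Suppose that $|\partial^\alpha f(x)|\le K|x|^{r-|\alpha|}$ for $|x|\le1$ and $|\alpha|\le n_0$. Then $\|[F(f_\lambda),A]\|_{t\lambda}\le CK\lambda^{r+2}$ for small $\lambda$.
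\end{lem}
\begin{proof}
Let $R$ be as in Def.~\ref{def:local}. Split $f_\lambda$ with a fixed smooth cutoff that equals one for $|x|\le3R+1$. The outer part is supported where $|\vec x|-|x^0|>R$, so its field commutes with $A$. The inner part has fixed compact support and $C^{n_0}$ norm at most $CK\lambda^{r+2}$. The claim follows from~\eqref{eq:Hbound}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:soft}~(B)}

Let $\bw$ be a mode of order $n:=r+3$. Let $u$ be the one-form with components $u_\mu=(0,-\bu)$, so that $v\cdot u=0$. Define
\begin{equation}
 \phi(x):=-\int\rd\mu_0(k)\,\frac{\vec v\,'\cdot\overline{\bw(\vec k)}}{v'\cdot k}\,\re^{\ri k\cdot x},\qquad u':=u+\rd\phi.
\end{equation}
Then
\begin{equation}\label{eq:phi0}
 v'\cdot u'=0,\qquad\beta(\bw)=-q\,\phi(0).
\end{equation}
The functions $\bu$, $\bs$, $\phi$ have bounded derivatives and decrease rapidly in $\cX$. By~\eqref{eq:moments}, near the origin we have $\bu,\bs,u'=O(|x|^n)$ and $\phi-\phi(0)=O(|x|^{n+1})$.

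We use three step functions:
\begin{equation}
 \Theta_0(x):=\int_{-\infty}^{x^0}\theta,\qquad\Theta(x):=\vartheta(x^0/|\vec x|),\qquad\Theta_\Lambda(x):=\vartheta(x^0/\Lambda),\quad\Lambda\ge1.
\end{equation}
The function $\Theta$ is homogeneous of degree zero and smooth away from the origin, and $\rd\Theta$ is supported in $\cX$. Below, $\Theta$ always multiplies a function that vanishes at the origin to high order, so all test functions are sufficiently differentiable.

\emph{Step 1: moving the field to spacelike separation.} Put $\mathcal J^0:=\bE\cdot\bu+\bB\cdot\bs$ and $\vec{\mathcal J}:=\bE\times\bs-\bB\times\bu$. Maxwell's equations give $\partial_\mu\mathcal J^\mu=j^\mu u_\mu$. By~\eqref{eq:a}, $\fa_1=\int\mathcal J^\mu\partial_\mu\Theta_0$. Define the two-form $f$ by $F(f)=\int\mathcal J^\mu\partial_\mu\Theta$. Integrating by parts and rescaling, we obtain
\begin{equation}\label{eq:split}
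 \fa_\lambda=F(f_\lambda)+j(a_\lambda),\qquad a:=(\Theta-\Theta_0)\,u.
\end{equation}
The form $f$ satisfies the assumptions of Lemma~\ref{lem:locality}. The form $a$ decreases rapidly, because $\Theta-\Theta_0$ does so outside $\cX$, and $v\cdot a=0$. Lemmas~\ref{lem:current} and~\ref{lem:locality} give
\begin{equation}\label{eq:step1}
 \big\|[\fa_\lambda,A]+Aj(a_\lambda)\big\|_{t\lambda}=o(1)\,\cN(\lambda).
\end{equation}

\emph{Step 2: change of gauge.} Let $\sigma_\Lambda(x):=\sigma(\vec x/\Lambda)$ and
\begin{equation}
 \psi:=(\Theta-\Theta_0)\,\phi-\phi(0)\,\sigma_\Lambda\,(\Theta-\Theta_\Lambda).
\end{equation}
This function decreases rapidly. Near the origin it is the sum of $\Theta\,(\phi-\phi(0))$ and a smooth function. A direct computation gives
\begin{equation}\label{eq:gauge}
 a+\rd\psi=(\Theta-\Theta_0)\,u'-\phi\,\rd\Theta_0+\phi(0)\,\sigma_\Lambda\rd\Theta_\Lambda+b,
\end{equation}
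where
\begin{equation}
 b:=(\phi-\phi(0)\sigma_\Lambda)\,\rd\Theta-\phi(0)\,(\Theta-\Theta_\Lambda)\,\rd\sigma_\Lambda .
\end{equation}
The form $-\phi\,\rd\Theta_0$ is of Schwartz class, and its Fourier transform has compact support in $\{v'\cdot k<0\}$ by our choice of $\theta$. So it can be written as $(v'\cdot\partial)c=\rd(v'\cdot c)+\iota_{v'}\rd c$ with a Schwartz one-form $c$. The current is conserved and therefore vanishes on exact forms. Hence~\eqref{eq:gauge} implies
\begin{equation}\label{eq:step2}
 j(a_\lambda)=j(a'_\lambda)+j(b_\lambda)+\phi(0)\,Q_{\Lambda/\lambda},\qquad
 a':=(\Theta-\Theta_0)\,u'+\iota_{v'}\rd c.
\end{equation}
The form $a'$ does not depend on $\Lambda$ and satisfies $v'\cdot a'=0$. By Lemma~\ref{lem:current}, $\|Aj(a'_\lambda)\|_{t\lambda}=o(1)\cN(\lambda)$.

\emph{Step 3: the current at spacelike separation does not contribute.} The form $b$ is supported in $\cX$, and $[b]$ is bounded uniformly in $\Lambda$. For $|x|\le1$ it equals $(\phi-\phi(0))\,\rd\Theta$. Since $v\ne v'$, there is a constant one-form $e$ with $v\cdot e=0$ and $v'\cdot e=1$. Write $b=b'+b''$ with $b'':=(v'\cdot b)\,e$. Then $v'\cdot b'=0$ and $v\cdot b''=0$, and
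\begin{equation}
 Aj(b_\lambda)=Aj(b'_\lambda)+j(b''_\lambda)A-[j(b''_\lambda),A].
\end{equation}
Lemma~\ref{lem:current} applies to the first two terms. Lemma~\ref{lem:locality} applies to the third, with a two-form proportional to $\rd b''$. Thus $\|Aj(b_\lambda)\|_{t\lambda}=o(1)\cN(\lambda)$, uniformly in $\Lambda$.

\emph{Step 4: Gauss's law.} The previous steps show that
\begin{equation}
 \big\|[\fa_\lambda,A]+\phi(0)\,AQ_{\Lambda/\lambda}\big\|_{t\lambda}=o(1)\,\cN(\lambda),
\end{equation}
uniformly in $\Lambda$. Keep $\eta$ and $\lambda$ fixed, take matrix elements, and let $\Lambda\to\infty$. By~\ref{ax:gauss}, $\langle A^*\Phi,Q_{\Lambda/\lambda}\Phi'\rangle\to q\langle\Phi,A\Phi'\rangle$. In view of~\eqref{eq:phi0}, this proves~\eqref{eq:softthm}.\qed

\subsection{Proof of Theorem~\ref{thm:soft}~(C)}

By Part~(A), the operator $W:=E_\lambda\fa_{1,\lambda}\cdots\fa_{l-1,\lambda}$ has norm $O(1)$. It satisfies $W=WE_{t\lambda}$ for some fixed $t$. Since $\fa_{l,\lambda}E'_\lambda=0$, Part~(B) gives
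\begin{equation}
 W\fa_{l,\lambda}AE'_\lambda=W[\fa_{l,\lambda},A]E'_\lambda=\beta(\bw_l)\,WAE'_\lambda+o(1)\,\cN(\lambda)
\end{equation}
in norm. The claim follows by induction on $l$.\qed

\section{Proof of the Bloch--Nordsieck law}\label{sec:BN}

For $\gamma\le0$ there is nothing to prove. Fix $v,v'$ and $0<\gamma<\Gamma:=\Gamma(v,v')$. We shall show that $N(\lambda)\le C\lambda^\gamma$ for some $\eta>0$.

\subsection{Choice of the mode}

Let $\vec v\,'_\perp$ be the component of $\vec v\,'$ orthogonal to $\vec k$, and put $\mathbf J(\vec k):=\vec v\,'_\perp/(v'\cdot k)$ for $k\in H_0$. For a radial function $h$,
\begin{equation}
 \int\rd\mu_0(k)\,h(|\vec k|)\,|\mathbf J(\vec k)|^2=I\int_0^\infty\frac{\rd\omega}{\omega}\,h(\omega).
\end{equation}
With $\tau:=\tanh\zeta$, the angular integral equals
\begin{equation}
 I=\frac1{8\pi^2}\int_{-1}^1\rd z\,\frac{\tau^2(1-z^2)}{(1-\tau z)^2}=\frac{\zeta\coth\zeta-1}{2\pi^2},\qquad\text{so}\quad q^2I=2\Gamma.
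\end{equation}

Choose $\omega_0$ with $\re^{-\zeta}\omega_0-\cosh\zeta>|v'|$, and choose $\theta$ with $\supp\hat\theta\subset[-1,1]$. Let $n$ be as in Thm.~\ref{thm:soft}~(B). Take a real $h_0\in C_c^\infty([0,\infty))$ that equals one on $[0,\omega_0]$ and satisfies $\int_0^\infty\omega^lh_0(\omega)\,\rd\omega=0$ for $0\le l<n$. For $L\ge2$ set
\begin{equation}
 \bw(\vec k):=\big(h_0(|\vec k|/L)-h_0(|\vec k|)\big)\,\mathbf J(\vec k).
\end{equation}
This is a mode of order $n$, supported in $|\vec k|\ge\omega_0$. By~\eqref{eq:transfer} and Lemma~\ref{lem:lowering},
\begin{equation}\label{eq:annihilate}
 \fa_\lambda E_\lambda=\fa_\lambda E'_\lambda=0
\end{equation}
for small $\eta,\lambda$. The transfer of $\fa_\lambda$ lies in $|k|\le C_1L\lambda$, with $C_1$ independent of $L$. We have $\beta(\bw)=qI\log L$ and $\|\bw\|^2=I\log L+O(1)$ as $L\to\infty$. Hence
\begin{equation}\label{eq:nu}
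 \nu:=\frac{|\beta(\bw)|^2}{\|\bw\|^2}=2\Gamma\log L+O(1)\qquad(L\to\infty).
\end{equation}
This is the mean number of photons that a classical charge would emit into the mode.

\subsection{Induction over scales}

Fix a large $L$ and let $l:=\lfloor\nu\rfloor\ge1$. By Thm.~\ref{thm:soft}~(A), $(\fa)^l(\fa^*)^l$ equals its normal-ordered form modulo a null family. Together with~\eqref{eq:annihilate} this gives
\begin{equation}
 \|(\fa_\lambda^*)^lE_\lambda\|\le\sqrt{l!}\,\|\bw\|^l+o(1).
\end{equation}
The range of $(\fa_\lambda^*)^lE_\lambda$ lies in $E_{t\lambda}\cH$ with $t:=1+lC_1L$. By Thm.~\ref{thm:soft}~(C) and~\eqref{eq:growth},
\begin{align}
 |\beta(\bw)|^l\,N(\lambda)&\le\|E_\lambda(\fa_\lambda)^lAE'_\lambda\|+o(1)\,\cN(\lambda)\notag\\
 &\le\big(\sqrt{l!}\,\|\bw\|^l\,t^\gamma+o(1)\big)\,\cN(\lambda).
\end{align}
Therefore
\begin{equation}\label{eq:contraction}
 N(\lambda)\le\big((l!\,\nu^{-l})^{1/2}\,t^\gamma+o(1)\big)\,\cN(\lambda).
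\end{equation}
Stirling's formula gives $l!\,\nu^{-l}\le\re^2\sqrt\nu\,\re^{-\nu}$. By~\eqref{eq:nu}, the constant $(l!\,\nu^{-l})^{1/2}\,t^\gamma$ is at most $CL^{\gamma-\Gamma}(\log L)^{\gamma+1}$. Since $\gamma<\Gamma$, we can choose $L$ so that it is below $\frac14$. We can then fix $\eta>0$ and $\lambda_0>0$ such that
\begin{equation}\label{eq:half}
 N(\lambda)\le\tfrac12\,\cN(\lambda),\qquad0<\lambda\le\lambda_0.
\end{equation}

Put $S(\lambda):=\sup_{\lambda\le s\le1}s^{-\gamma}N(s)$. This is finite and non-increasing in $\lambda$. For $\lambda\le s\le\lambda_0$, inequality~\eqref{eq:half} gives $s^{-\gamma}N(s)\le\frac12(1+S(\lambda))$. Hence
\begin{equation}
 S(\lambda)\le\max\big\{S(\lambda_0),\ \tfrac12(1+S(\lambda))\big\},
\end{equation}
and so $S(\lambda)\le\max\{S(\lambda_0),1\}$ for all $\lambda\le\lambda_0$. This proves $N(\lambda)\le C\lambda^\gamma$.

We have shown that every pair $(v,v')\in K\times K'$ has closed neighborhoods $V,V'\subset H_1$ with
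\begin{equation}
 \|\Pi_\lambda(V)A\Pi_\lambda(V')\|\le N(C\lambda)\le C'\lambda^\gamma
\end{equation}
for small $\lambda$. By compactness, $K$ and $K'$ have finite Borel partitions such that each product of two cells lies in one of the sets $V\times V'$. Summing over the cells proves Thm.~\ref{thm:BN} for small $\lambda$. For the remaining $\lambda\le1$ it follows by enlarging the constant.\qed

\section{Summary and outlook}

We derived Weinberg's soft factor and the Bloch--Nordsieck exponent, as a bound on transition amplitudes, from Maxwell's equations, locality, the properties of the vacuum and the inertia of charge. Each input has a separate role. The vacuum fixes the normalization of the soft photon operators. Locality, together with the difference of the two velocities, forces the charge to sit where the local operator acts. Gauss's law then identifies the strength of the emission with the total charge. The mass threshold guarantees the absence of photons harder than the mass excess.

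The most natural open problem is the matching lower bound. It cannot be expected from our axioms alone, because they allow other massless particles, whose emission would increase the exponent. A condition of completeness at low energies seems to be necessary. It would also be interesting to derive Axiom~\ref{ax:inertia} from properties of the energy-momentum tensor. Finally, one would like to treat processes with several charged particles. There the absence of radiation can no longer be expressed through the total energy-momentum alone.

\appendix

\section{Inertia of the free Dirac current}\label{sec:dirac}

We verify~\eqref{eq:inertia} for the current of the free Dirac field in the one-electron subspace. This example is not used in the proofs. It explains the appearance of the worldline norm.

Let $v=(1,\vec0)$, $a_\mu=(0,-\mathbf a)$ and $\supp\tilde a\subset\{|k|\le\mu\}$ with $\mu<m$. Then $j(a)$ does not create pairs. Its relevant matrix elements are
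\begin{equation}
 -q\int\rd^4x\;\mathbf a\cdot\psi^\dagger\boldsymbol\alpha\,\psi',
\end{equation}
where $\psi,\psi'$ are positive-energy solutions of the Dirac equation with spatial momenta at most $2\mu$.

For any solution, the density $|\psi|^2$ obeys a continuity equation whose velocity field is bounded by one. By the superposition principle~\cite[Thm.~8.2.1]{AGS}, it is the family of fixed-time marginals of a measure of total mass $\|\psi\|^2$ on curves of speed at most one. Hence
\begin{equation}
 \int\rd^4x\,|a|\,|\psi|^2\le\|a\|_\wl\,\|\psi\|^2 .
\end{equation}
In the Dirac representation the matrices $\boldsymbol\alpha$ couple upper to lower components. The lower component of $\psi$ is the upper component of another positive-energy solution, of norm at most $C(\mu/m)\|\psi\|$. The same is true of $\psi'$. By the Cauchy--Schwarz inequality,
\begin{equation}
 \big\|j(a)\,E(\{|p-mv|\le\mu\})\big\|\le C\,|q|\,\frac\mu m\,\|a\|_\wl .
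\end{equation}

\end{document}
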